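# Three polygons and a parity argument: a short proof that tiling is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine and Langerman proved that deciding whether three simple polygons tile the plane is co-RE-complete, whether reflections are allowed or forbidden. We give a short proof of the full theorem. We punch regular octagons out of a periodic pattern and attach some of them to one of the pieces. In a suitable unit, only two of the resulting angles are odd, and this forces the pattern. Membership in co-RE follows by minimizing an integral over a compact space. The only result about tilings that the proof uses is Berger's theorem.

## 1. Introduction

A *tiling* by a finite set of simple polygons is a covering of the plane by congruent copies of them, called *tiles*, with disjoint interiors. Rotations are always allowed. Reflections may be allowed or forbidden. Such a tiling is locally finite, because the tiles have bounded diameter and their areas are bounded below.

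A *Wang tile* is a unit square with coloured edges. A *Wang tiling* puts a translate of one of the given Wang tiles in each cell of the square grid, so that abutting edges have equal colours.

**Berger's theorem [1].** *From a Turing machine one can compute a finite nonempty set of Wang tiles that admits a Wang tiling if and only if the machine never halts.*

We deduce the following theorem from it.

**Theorem (Demaine and Langerman [3]).** *Deciding whether three given simple polygons tile the plane is co-RE-complete, and hence undecidable, whether reflections are allowed or forbidden. More precisely:*

**(A)** *From a finite nonempty set of Wang tiles one can compute three simple polygons with the following properties. If there is a Wang tiling, the polygons tile the plane without reflections. If the polygons tile the plane, even with reflections, there is a Wang tiling. All angles are rational multiples of $\pi$, and all edge lengths are constant-size radical expressions.*

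**(B)** *There is an algorithm that, given finitely many simple polygons whose angles and edge lengths are computable reals, halts if and only if they do not tile the plane. This holds under either convention on reflections.*

A computable real is given by a program that approximates it to any requested precision.

### Previous work

Golomb [4] transferred Berger's theorem to polyominoes, and Ollinger [7] showed that five polyominoes suffice. Demaine and Langerman [3] reduced the number to three polygons. Since then, Kim [6] has proved undecidability for three polyominoes, and Stade [9] for two polygons. These last two results are stronger, and we do not reprove them. Both use considerably more elaborate constructions and case analyses. The simplest earlier proof of the theorem above that we know is the original one.

### What is borrowed

We keep the layout of [3]: a square grid of rotating $4n$-gonal wheels, stars between them, and a small third tile for leftover holes. Selecting a square tile by rotating a many-sided polygon also appears in [2], and a small filler tile appears in [7]. Kim [6] and Stade [9] showed that one filler can implement an arbitrary matching relation between edges, and our encoding is a version of that idea. The compactness principle in Section 4 is the one behind the classical Extension Theorem [5, Theorem 3.8.1].

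### What is new

The comparisons below refer to the arXiv version of [3].

1. **One parity lemma forces the grid.** In [3], the decorations on the tiles have angles that are not multiples of $\pi/2n$. Their sums are estimated and excluded case by case, in two preparatory statements and three forcing lemmas. Parity enters there only to rule out filling an angle with star tips alone. We make every decoration angle an *even* multiple of $\pi/2n$. The analysis then reduces to Lemma 3.

2. **The third tile is a regular octagon.** We need no zigzag gadgets, signed Wang tiles, binary codes or end markers. The tiles fit together by construction, and Lemma 2 handles colours, rotations and reflections at once. In fact any computable polygon that does not tile the plane can replace the octagon (Section 5).

3. **Part (B) needs no combinatorics of patches.** One direct argument replaces the eight lemmas that [3] uses to handle gluings, seams and carpets.

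The price is size. For $n$ Wang tiles, our two large polygons have $\Theta(n^2)$ vertices, compared with $O(n\log n)$ in [3].

## 2. The three polygons

Let $\tau_1,\dots,\tau_n$ be the Wang tiles. By repeating tiles, assume that $8$ divides $n$. Put
$$\delta=\frac{\pi}{2n}.$$

### The pattern

Let $P$ be a regular $4n$-gon of side length $30n$, with sides facing east, north, west and south. Its angles equal $\pi-\delta$. Take a square grid whose cells are as wide as $P$, and inscribe a translate of $P$ in every cell. Call these translates *sites*. Neighbouring sites share a side.

Around each grid vertex there remains a *gap*, bounded by $n-1$ sides from each of four sites. The gaps are translates of a four-pointed polygon $Q$. It has four *tips* of angle $2\delta$, and its other vertices have angle $\pi+\delta$. A side shared by two sites joins the tips of two neighbouring gaps.

The symmetries of $P$ take any vertex to any other, and can exchange the two sides at a vertex. The same holds for the tips of $Q$. Hence:

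> **(R)** A congruent copy of $P$ is determined by the angular sector it occupies at one vertex. A congruent copy of $Q$ is determined by its sector at one tip.

### Punching holes

On every side of every site, mark the $8n$ points at distances $3,6,\dots,12n$ from the midpoint. Call them *slots*. At each slot, centre a regular octagon of circumradius $1$ with two opposite vertices on the side.

**Lemma 1.** *The octagons are pairwise disjoint, and each meets no side of the pattern other than its own.*

*Proof.* Let $p$ be a slot on a side $s$ of a site. It is at least $3n$ from both ends of $s$. Let $\ell$ be the line through another side of that site. If $\ell$ is parallel to $s$, its distance from $p$ is the width of $P$. Otherwise $\ell$ meets the line of $s$ outside the interior of $s$, at an angle of at least $\delta$. In both cases $\operatorname{dist}(p,\ell)\ge 3n\sin\delta\ge3$.

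Consider the open disc of radius $3$ about $p$. If $s$ is shared, the disc lies in the two sites that share it. If not, the disc lies in the cell of its site, since the walls of that cell are on such lines $\ell$. Either way it meets no side but $s$, and so it contains no other slot. ∎

Cutting out all the octagons therefore gives a tiling of the plane by *punched sites*, *punched gaps* and octagons. Every symmetry of a site permutes the octagons on its sides.

### The tiles

Number the sides of $P$ counterclockwise by $1,\dots,4n$. For $1\le t\le n$, let the sides
$$t,\qquad t+n,\qquad t+2n,\qquad t+3n$$
stand for the east, north, west and south edges of $\tau_t$. Two sides *match* if they stand for edges of the same colour and of opposite directions (east and west, or north and south). This relation is symmetric, and each side matches at most $n$ sides.

Number the slots of each side $-4n,\dots,-1,1,\dots,4n$, in counterclockwise order around $P$. The three polygons are:

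- The **octagon**.
- The **star**, which is a punched gap.
- The **wheel**, which is a punched copy of $P$ with some whole octagons attached. On side $i$, attach the octagon at slot $i$, and the octagon at slot $-j$ for every side $j$ that does **not** match $i$. We say that the wheel *owns* these slots.

The boundary of the wheel or star comes from that of $P$ or $Q$ by making a detour around one half of each octagon. By Lemma 1, both are simple polygons. All edge lengths are $1$, $4$, $3n-1$ or $\sqrt{2-\sqrt2}$.

Following [3], call the vertices of the wheel that come from $P$ *corners*, and the reflex vertices of the star that come from $Q$ *anticorners*. The interior angles of the three polygons are as follows.

| Boundary point | Angle | Multiple of $\delta$ |
|---|---|---|
| corner of the wheel | $\pi-\delta=(2n-1)\delta$ | odd |
| anticorner of the star | $\pi+\delta=(2n+1)\delta$ | odd |
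| tip of the star | $2\delta$ | even |
| any other | $\frac{5\pi}8,\ \frac{3\pi}4,\ \pi,\ \frac{5\pi}4$ or $\frac{11\pi}8$ | even |

The last row includes the interior points of edges. Its angles are even because $\pi/8=(n/4)\delta$ and $8$ divides $n$. The tip is strictly the smallest angle in the table.

## 3. Proof of (A)

For each placed tile, fix an isometry that places it. The *core* of a wheel or star is the image of $P$ or $Q$ under this isometry. The isometry also gives each wheel a handedness and a numbering of its sides and slots.

**Lemma 2 (contact).** *Suppose the cores of two wheels are neighbouring sites, and their common side is side $i$ of the first wheel and side $j$ of the second. The wheels have disjoint interiors if and only if they have the same handedness and $i$ matches $j$.*

*Proof.* The wheels overlap exactly when both own the same slot on the common side.

If they have the same handedness, they traverse this side in opposite directions, so slot $k$ of one is slot $-k$ of the other. The only positive slots they own here are $i$ and $j$, respectively. Thus they overlap exactly when the second owns $-i$ or the first owns $-j$. Each of these says that $i$ does not match $j$.

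If they have opposite handedness, their slot numbers agree. At most $2n$ of the $4n$ sides match $i$ or $j$, so some side $k$ matches neither. Both wheels own slot $-k$. ∎

**Lemma 3 (parity).** *In any tiling by the three polygons, the angles around a corner or an anticorner are either*

- *one corner and one anticorner, or*
- *two corners and one tip.*

*Proof.* The angles around the point sum to $2\pi=4n\delta$. One of them is odd, so a second one is odd. Two anticorners exceed $2\pi$. A corner and an anticorner make exactly $2\pi$. Two corners leave $2\delta$, which only a single tip can fill. ∎

Call a wheel whose core is a site *upright of type $t$*, where $1\le t\le n$, if it is unreflected and its side $t$ faces east. Its sides facing east, north, west and south then stand for the corresponding edges of $\tau_t$.

### From a Wang tiling to a polygon tiling

Wherever the Wang tiling has $\tau_t$, put an upright wheel of type $t$ on the corresponding site. By Lemma 2, no octagon is attached to two wheels. What remains of the plane consists of the punched gaps and the unattached octagons, and these are tiles. No tile is reflected.

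### From a polygon tiling to a Wang tiling

Take any tiling by the three polygons, with reflections allowed.

*There is a star.* Octagons alone cannot tile the plane: at a vertex, the remaining angle $5\pi/4$ is not a sum of angles $3\pi/4$ and $\pi$. So the tiling has a corner or an anticorner, and by Lemma 3 it has a star. Move the tiling so that the core of this star is a gap of the pattern.

*Every site carries a wheel.* Call a site or gap *occupied* if it is the core of a tile. Consider an occupied gap.

- Each of the four surrounding sites has a vertex at an anticorner of the star. By Lemma 3, the site's sector at this vertex is filled by the corner of a wheel. By (R), the site is occupied.
- Each of the four neighbouring gaps has a tip at the far end of a side shared by two of these sites. Two wheel corners meet there. By Lemma 3, the remaining sector is filled by the tip of a star. By (R), the neighbouring gap is occupied.

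By induction, all gaps and all sites are occupied.

*These wheels form a Wang tiling.* Choose one of them. Its sides facing the four compass directions are $t,t+n,t+2n,t+3n$ for some $t\le n$. After applying a symmetry of the square grid to the whole tiling, we may assume that it is upright.

By Lemma 2, a neighbour of an upright wheel is unreflected and meets it with a matching side. For example, the eastern neighbour faces west with a side that stands for a west edge. So the neighbour is upright too. Hence all these wheels are upright and adjacent ones have matching sides, which means that their types form a Wang tiling. This proves (A). ∎

## 4. Proof of (B)

If reflections are allowed, add the mirror images to the list of polygons. We may then use only rotations and translations. Let the polygons be $T_1,\dots,T_k$, each positioned with a *base vertex* at the origin and an edge along the $x$-axis. Their vertex coordinates are computable from the angles and edge lengths.

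Compute an integer $D$ exceeding all their diameters and a rational $a>0$ below all their areas. In a tiling, the tiles based in a given unit square lie in a square of side $2D+1$. So there are at most $m=\lceil(2D+1)^2/a\rceil$ of them.

Every tiling is therefore described by a point of the compact product space
$$X=\bigl(\{0,1,\dots,k\}\times[0,1]^3\bigr)^{\mathbb Z^2\times\{1,\dots,m\}}.$$
There are $m$ entries for each $z\in\mathbb Z^2$. An entry $(i,u,v,\theta)$ denotes $T_i$ rotated by $2\pi\theta$ and translated by $z+(u,v)$, or no tile if $i=0$.

For $x\in X$, let $c_x(p)$ be the number of tiles of $x$ that contain the point $p$. For each integer $r\ge1$, put
$$f_r(x)=\int_{[-r,r]^2}\bigl|c_x(p)-1\bigr|\,dp .$$
The tiles of $x$ form a locally finite family of closed sets, so any overlap of interiors or uncovered region has positive area. Thus $x$ is a tiling if and only if $f_r(x)=0$ for all $r$.

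**Claim.** *The function $f_r$ is continuous, and $\mu_r=\min_X f_r$ can be computed to any precision from $r$ and the polygons.*

*Proof.* Only the finitely many entries with $\|z\|_\infty\le r+D+1$ affect $f_r$. Changing the real parameters of an entry by at most $\varepsilon$ moves each vertex by at most $(2+2\pi D)\varepsilon$. Moving the vertices of a tile by at most $\eta$ changes the tile only within distance $\eta$ of its boundary. That set has area at most $2D\eta+\pi\eta^2$ per edge. These bounds give an explicit modulus of continuity for $f_r$.

To approximate $\mu_r$, try all values of the relevant entries, with the real parameters restricted to a fine finite grid. For each choice, round the vertices to nearby rational points and evaluate the integral exactly. (If rounding makes a boundary cross itself, define its inside by the even–odd rule.) Take the least value. The same bounds control the total error. ∎

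The sets $\{x: f_r(x)=0\}$ are closed and decrease as $r$ grows. By compactness, their intersection is empty if and only if one of them is empty. Hence
$$\text{there is no tiling}\iff \mu_r>0\text{ for some }r.$$
For $N=1,2,\dots$, approximate $\mu_1,\dots,\mu_N$ to within $1/N$, and halt if some approximation exceeds $1/N$. This algorithm halts exactly when there is no tiling, which proves (B). ∎

Berger's theorem and (A) give co-RE-hardness, and (B) gives membership in co-RE. The proof of the Theorem is complete.

## 5. By-products

Nothing in this section is needed for the Theorem. We first recover two corollaries from [3].

**Two polygons and a periodic region.** *It is undecidable whether two given polygons tile a given periodic region.* Take the plane with the interiors of the punched gaps removed. A Wang tiling gives a tiling of this region by wheels and octagons. Conversely, adding the stars to such a tiling gives a tiling of the plane, and hence a Wang tiling.

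**Completion.** *For three fixed polygons, it is undecidable whether a given finite set of placed tiles extends to a tiling.* Robinson [8] gave a fixed set of Wang tiles for which the corresponding problem is undecidable. Apply Section 2 to this set. Replace the given Wang tiles by upright wheels, and place one star in a punched gap. The argument of Section 3, started from that star, shows that this placement extends exactly when the Wang placement does.

Completion also lies in co-RE for any finite set of computably placed tiles: include them in the count $c_x$ of Section 4.

Finally, the parity argument does not depend on the shape of the third tile.

**Proposition.** *Fix a convention on reflections and a computable simple polygon $F$ that does not tile the plane. Deciding whether $F$ and two given simple polygons together tile the plane is co-RE-complete.*

*Proof.* Choose the unit of length so that $F$ has diameter at most $1$. Choose a rational line that meets $F$ in a single chord and cuts off a small triangle at a vertex of its convex hull.

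In Section 2, replace each octagon by an unreflected copy of $F$ whose chord lies on the side and is centred at the slot. Put the triangle inside the site at positive slots and outside it at negative slots. Two sites sharing a side then prescribe the same copies, and the rotations of a site permute its copies. So a Wang tiling gives a polygon tiling as before. Also, two wheels of either handedness that own the same slot still overlap, since both contain a neighbourhood of it.

The angles other than corners, anticorners and tips form a finite set $A$ that contains $\pi$ and does not depend on $n$. The rational multiples of $\pi$ in the additive group generated by $A$ form a finitely generated group, which is therefore $(\pi/q)\mathbb Z$ for a fixed integer $q$. Take $n$ to be a multiple of $8q$ with $2\delta<\min A$.

Call an angle *even* if it lies in the group generated by $A$ and $2\delta$. Then $\delta$ is not even, since otherwise an odd multiple of $\delta$ would be a multiple of $\pi/q=(2n/q)\delta$. So corners and anticorners are again the only angles that are not even, and Lemma 3 holds with the same proof. Since $F$ alone does not tile, every tiling contains a star, and the rest of Section 3 applies unchanged. Membership in co-RE is (B). ∎
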